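# Exact holographic spectral functions in every dimension: Borel summation, logarithmic sectors, and complex-time singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the full high-frequency transseries of the scalar thermal spectral function of a holographic CFT$_d$ on flat space, and prove that its Borel sum is the exact answer. The result holds for every $d\ge3$ and every $\Delta\ge d/2$, both at fixed timelike $k/\omega$ and at fixed $k$. The spectral function is the Borel-summed OPE times a non-perturbative factor, which we give in closed form as a product of $\lceil (d-2)/4\rceil$ barrier matrices. Odd $d$, which includes AdS$_4$, lies outside the usual hypotheses of exact WKB analysis, and we prove the summability statement needed to reach it. The non-perturbative sectors then contain $\log\omega$, with a coefficient fixed to all orders by the OPE. We also derive the resulting singularities of the two-sided correlator in complex time.

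## 1 Introduction and summary of results

A thermal state responds to a high-frequency probe almost as the vacuum does. The power corrections to the spectral function $\rho(\omega,k)$ are organized by the operator product expansion [1]. In a holographic CFT there are also exponentially small corrections, which depend on the dual black hole far from its boundary. They are tied to bouncing geodesics, to highly damped quasinormal modes, and to singularities of correlators at complex time [2–6]. Separating these corrections from the OPE requires an exact treatment, because the OPE is in general a divergent series.

**Factorization and exact WKB:** Jia and Rangamani [7] argued that for even $d$ and integer $\Delta$ the spectral function is an OPE polynomial times a function of the bulk monodromy. For $d=4$ and $0<k/\omega<1$ they expressed this monodromy through Borel-summed Voros periods and obtained its transseries.

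In [8] they proved the integer-dimension factorization and derived a factorization for general $\Delta$ from exact WKB connection formulae. That work includes charged and spherical black holes, as well as a near-singularity scaling regime also studied in [9]. Its boundary-to-horizon transport is evaluated example by example, in even dimensions.

Grassi and Jia [10] located the Borel singularities of the OPE and found a wedge of complex frequencies in which its Borel sum is the retarded correlator. They restrict to even $d$, noting that odd $d$ falls outside the standard assumptions of the method.

**An exact formula in every dimension:** For the neutral planar black hole we remove the restriction on $d$ and solve the transport problem in all dimensions at once. Theorem 1 states that
$$
\rho=\rho_{\rm OPE}\,\rho_{\rm np},\qquad 
\rho_{\rm np}=\left|\,(1,0)\,K(x_0)\cdots K(x_{J-1})\begin{pmatrix}\gamma\\ \bar\gamma\end{pmatrix}\right|^{-2},\qquad J=\Big\lceil\frac{d-2}{4}\Big\rceil . \tag{1.1}
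$$
Here $\rho_{\rm OPE}$ is the median Borel sum of the OPE and $K(x)$ is an elementary $SU(1,1)$ matrix. The $x_j$ and $\gamma$ are explicit functions of $e^{-\beta\omega}$ and of Borel-summed Voros symbols. Equation (1.1) is an equality for all sufficiently large real $\omega$, with no error term.

For even $d$ the existence of a factorization is known from [7,8]. What is new is the odd-dimensional case, the closed formula for arbitrary $d$, and a proof of Borel summability that includes the AdS boundary and the curvature singularity as endpoints. No Stokes graph has to be computed numerically.

The proof works with Wronskians of recessive solutions, an idea we take from Gaiotto, Moore and Neitzke [11]. Each matrix $K$ has the form familiar from Kemble's treatment of a single barrier [12].

**Logarithms in odd dimensions:** For odd $d$ the all-orders WKB differential has a residue at the AdS boundary. The non-perturbative sectors are then generically not power series. Let $\mathcal O(\omega)$ be the part of the logarithm of the normalized OPE series that is odd in $1/\omega$. We show that the phase of every Voros symbol contains
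$$
\frac{2\lambda}{\pi}\,\mathcal O(\omega)\log\omega , \tag{1.2}
$$
where $\lambda=1$ at fixed $k/\omega$ and $\lambda=d/(d-1)$ at fixed $k$.

**Imprints in complex time:** The exact formula allows the Fourier transform to the time domain to be controlled. We continue the two-sided correlator to a cut plane and compute its leading singularity off the imaginary axis. For $d\ge7$ we exhibit a singularity that does not lie on the lattice generated by the leading bounce.

**Organization of the paper:** Section 2 sets up the wave equation. Section 3 recalls the exact WKB method and extends it to singular endpoints. Section 4 describes the WKB geometry and identifies the relevant Wronskians as Borel sums. The main theorem is proved in Section 5 and applied to complex times in Section 6. Section 7 discusses open questions. Two appendices contain the proof of the endpoint lemma and the computation of the boundary residue.

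## 2 Spectral function in holographic CFTs

### 2.1 The bulk wave equation

We set the AdS and horizon radii to one, so that
$$
ds^2=\frac1{z^2}\Big(-f\,dt^2+\frac{dz^2}{f}+d\mathbf x^2\Big),\qquad f=1-z^d,\qquad \beta=\frac{4\pi}d .
$$
Throughout, $d\ge3$ and $\nu=\Delta-d/2\ge0$. We treat two regimes together by writing $k^2=\zeta^2\omega^2+k_0^2$:

- **(L)** linear scaling, with $0<\zeta<1$ fixed and $k_0=0$;
- **(F)** fixed momentum, with $\zeta=0$ and $k=k_0\ge0$.

Put $\kappa=-i\omega$. A scalar mode $z^{(d-1)/2}f^{-1/2}\psi(z)\,e^{-i\omega t+i\mathbf k\cdot\mathbf x}$ obeys
$$
\psi''=(\kappa^2Q+U)\psi,\qquad Q=\frac{1-\zeta^2f}{f^2},\qquad U=\frac{k_0^2}{f}+\frac1{z^2}\Big(\frac{\nu^2}{f}-\frac14-\frac{d^2z^d}{4f^2}\Big). \tag{2.1}
$$
The Liouville transformation $w=\int_0^z\sqrt Q\,dz$, $\chi=Q^{1/4}\psi$ turns this into
$$
\partial_w^2\chi=(\kappa^2+V)\chi,\qquad V=\frac UQ-Q^{-3/4}\,\partial_z^2\,Q^{-1/4}. \tag{2.2}
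$$
The potential $V$ is a rational function of $z$ and does not depend on $\omega$. It vanishes at the $d$ horizons $z=e^{2\pi ij/d}$. It can be singular only at $z=0$, at $z=\infty$, and at the zeros of $Q$.

Let $u$ be the displacement in $w$ from a singular point. At the points we need, direct expansion gives
$$
V=u^{-2}\Big(\ell^2-\tfrac14+h(u^{1/q})\Big), \tag{2.3}
$$
with $h$ holomorphic, $h(0)=0$, and the following data.

| Point | $\ell$ | $q$ |
|---|---|---|
| AdS boundary | $\nu$ | $1$ |
| turning point, regime (L) | $1/3$ | $3$ |
| curvature singularity, regime (F) | $0$ | $d-1$ |

### 2.2 The spectral function and its OPE

Let $\varphi\simeq w^{1/2+\nu}$ be the normalizable Frobenius solution, and let $\chi_0\simeq e^{i\omega w}$ be the ingoing solution. With $W[f_1,f_2]=f_1f_2'-f_1'f_2$, the source carried by a solution $\chi$ is proportional to
$$
A[\chi]=W[\chi,\varphi].
$$
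The prescription of [13] gives the spectral function as the horizon flux divided by the squared source:
$$
\rho=\frac{\mathcal N\,\omega}{|A[\chi_0]|^2},\qquad \mathcal N=\frac{2^{2\nu+1}}{\pi}\,\Gamma(1+\nu)^2(1-\zeta^2)^\nu . \tag{2.4}
$$
This holds for all $\nu\ge0$, integer or not. The normalization makes the vacuum answer $(\omega^2-k^2)^\nu$.

We write $\hat\rho$ for the asymptotic series of $\rho$ at large real $\omega$. As usual, this series is identified with the stress-tensor sector of the thermal OPE [1,7]. Section 3.3 confirms that it depends only on the near-boundary geometry.

## 3 Exact WKB with singular endpoints

### 3.1 WKB solutions and Borel sums

The Riccati equation $p^2-p'=\kappa^2+V$ has the formal solution
$$
p=\kappa+\sum_{n\ge1}p_n\kappa^{-n},\qquad p_1=\frac V2,\qquad 2p_{n+1}=p_n'-\sum_{i=1}^{n-1}p_i\,p_{n-i}. \tag{3.1}
$$
Its odd and even parts in $\kappa$ satisfy $p_{\rm even}=\frac12(\log p_{\rm odd})'$.

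All formal quantities below have the form
$$
\hat F=C\,\omega^\alpha e^{i\omega T}\exp\hat L,\qquad \hat L=\sum_{n\ge1}\big(\ell_n\,\omega^{-n/q}+\ell_n'\,\omega^{-n}\log\omega\big).
$$
The Borel transform of $\hat L$ is its termwise inverse Laplace transform, with Borel variable $s$. We call $\hat F$ *summable in direction $\vartheta$* if this transform converges for small $s\ne0$ and continues analytically along $\arg s=-\vartheta$ with at most exponential growth. Replacing $\hat L$ by the Laplace integral along that ray defines $\mathcal S_\vartheta\hat F$. For $|\vartheta|<\pi/2$, this function has $\hat F$ as its asymptotic expansion at large real $\omega$.

We write $\mathcal S_\pm=\mathcal S_{\pm\varepsilon}$ for small $\varepsilon>0$, and define the median sum by
$$
\mathcal S_{\rm med}\hat F=\big(\mathcal S_+\hat F\;\mathcal S_-\hat F\big)^{1/2}.
$$
All these operations are multiplicative. Complex conjugation at real $\omega$ exchanges $\mathcal S_+$ and $\mathcal S_-$, so it commutes with $\mathcal S_{\rm med}$. In particular,
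$$
\mathcal S_+\hat F=F\ \text{ and }\ \mathcal S_\pm|\hat F|^2=D>0\quad\Longrightarrow\quad \mathcal S_-\hat F=\frac D{\bar F},\quad \mathcal S_{\rm med}\hat F=\sqrt D\,\frac F{|F|}. \tag{3.2}
$$

A *$\vartheta$-ray* is a straight ray in the coordinate $w$, parallel to $\pm e^{i(\pi/2-\vartheta)}$. Thus $0$-rays are vertical, and $(+\varepsilon)$-rays are tilted clockwise. A ray is *good* if it runs into a horizon and meets no singular point of $V$, except possibly at its origin. Along a good ray $V$ decays exponentially.

We use the following standard theorem [14–16].

> **Summability at regular points.** Suppose $V$ is holomorphic and $O((1+|w|)^{-2})$ in a neighbourhood of fixed width of a $\vartheta$-ray along which $e^{-\kappa w}$ decays. Then the recessive solution, normalized by $e^{\kappa w}\chi\to1$, is the Borel sum in direction $\vartheta$ of $\exp\big(-\kappa w+\int_w^\infty(p-\kappa)\big)$, locally uniformly in $w$.

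The same holds with $\kappa\to-\kappa$. Hence, if a whole line is good in both directions, the Wronskian of its two recessive solutions is a Borel sum. We normalize Wronskians as
$$
\langle f_1,f_2\rangle=\frac{W[f_1,f_2]}{2\kappa}.
$$

### 3.2 Rays that start at a singular point

The theorem above does not apply to a ray starting at the AdS boundary. For even $d$ one can pass to the coordinate $z^2$ and use the theory of simple poles, as in [7,10]. For odd $d$ the boundary is a regular point of $Q$ and a double pole of $U$. The formal theory of such points is due to Koike [17]. The next lemma gives summability at every point of the form (2.3).

Near such a point write
$$
p_n=R_n'(u)+\frac{\mu_n}{u},
$$
where $R_n$ is a Laurent series in $u^{1/q}$ without constant term. Define the residue series and the finite-part integral by
$$
\mu(\kappa)=\sum_n\mu_n\kappa^{-n},\qquad {\rm f.p.}\!\int_0^w p_n=R_n(u)+\mu_n\log u+\int_u^wp_n .
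$$
Since $p_{\rm even}$ is a total derivative, $\mu$ is odd in $\kappa$.

**Lemma 1.** *Let $V$ have the form (2.3). Let $\chi\simeq e^{-\kappa u}$ be recessive on a good $\vartheta$-ray starting at $u=0$.*

*(a) Let $\varphi\simeq u^{1/2+\ell}$ be the Frobenius solution, where $\ell\ge0$, or $\ell<0$ and $2q\ell\notin\mathbb Z$. Then $W[\chi,\varphi]$ is the Borel sum in direction $\vartheta$ of*
$$
A^{\rm vac}_\ell\exp\Big[c(\kappa)+\mu(\kappa)\log\kappa+{\rm f.p.}\!\int_0^\infty(p-\kappa)\Big],\qquad A_\ell^{\rm vac}=\sqrt{\tfrac2\pi}\;2^\ell\,\Gamma(1+\ell)\,\kappa^{\frac12-\ell}. \tag{3.3}
$$

*(b) Let $\tilde\chi\simeq e^{-\kappa u}$ be recessive on a good $\vartheta$-ray whose argument is larger by $2\pi$, and let $\cos\pi\ell\ne0$. Then $\langle\tilde\chi,\chi\rangle$ is the Borel sum in direction $\vartheta$ of*
$$
2i\cos(\pi\ell)\exp\Big[\tilde c(\kappa)+2\mu(\kappa)\log\kappa+\sum_{\text{both rays}}{\rm f.p.}\!\int_0^\infty(p-\kappa)\Big]. \tag{3.4}
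$$

*The series $c$ and $\tilde c$ are power series in $\kappa^{-1/q}$ without constant term, and depend only on the germ of $V$ at $u=0$. If $h$ is real, so are the coefficients of $c$. If the germ $V\,du^2$ is invariant under $u\to e^{i\alpha}u$, then $c$ and $\mu$ are invariant under $\kappa\to e^{-i\alpha}\kappa$.*

The proof is in Appendix A. From now on $c$ and $\mu$ refer to the AdS boundary. For even $d$ the potential is even in $w$, so $\mu=0$ and $c_{\rm odd}=0$.

### 3.3 The perturbative series

Rays from $w=0$ close to the positive real axis are good and end at the physical horizon. So (3.3) is the asymptotic expansion of $A[\chi_0]$ at large real $\omega$.

At $\kappa=-i\omega$ the odd power-series terms in the exponent are imaginary, and $\log\kappa=\log\omega-i\pi/2$. Using $p_{\rm even}=\frac12(\log p_{\rm odd})'$ in (2.4), we find
$$
\log\frac{\hat\rho}{(1-\zeta^2)^\nu\omega^{2\nu}}=-2c_{\rm even}(\kappa)+\Big[\log\frac{p_{\rm odd}}\kappa\Big]_{w^0}+i\pi\mu(\kappa). \tag{3.5}
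$$
The bracket denotes the constant term of the Laurent expansion at $w=0$. The right side contains no logarithms and depends only on the germ of $V$ at the boundary. Its odd part is
$$
\mathcal O(\omega)=i\pi\mu(-i\omega). \tag{3.6}
$$

## 4 An exact WKB analysis of the connection problem

### 4.1 The wave equation and its WKB geometry

Define
$$
a=\int_0^{s_*}\frac{\sqrt{1-\zeta^2-\zeta^2s^d}}{1+s^d}\,ds,\qquad \theta_j=\frac{(2j+1)\pi}d,\qquad w_j=a\,e^{i\theta_j}, \tag{4.1}
$$
where $s_*^d=\zeta^{-2}-1$. In regime (F) we have $s_*=\infty$ and $a=(\pi/d)/\sin(\pi/d)$. The points $\pm2w_j$ are the actions that locate the Borel singularities in [10].

**Lemma 2.** *In the flat metric $|dw|$, the $z$-sphere with the horizons removed is the union of the following pieces.*

1. *A regular $d$-gon $\Pi$ centred on the AdS boundary, with vertices $w_j$. Its side $j$ joins $w_{j-1}$ to $w_j$.*
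2. *A polygon $\Pi'$ made of $d$ isosceles triangles with common apex $z=\infty$, legs of length $b$ and base angles $\pi/d$.*
3. *A half-infinite cylinder of circumference $\beta/2$ for each horizon $e^{2\pi ij/d}$. Cylinder $j$ is bounded by side $j$ of $\Pi$ and side $j$ of $\Pi'$.*

*The lengths satisfy $a\sin\frac\pi d+b\cos\frac\pi d=\frac\pi d$. In regime (L), $b>0$ and the vertices are the turning points. In regime (F), $b=0$ and every vertex is the curvature singularity.*

*Proof.* Follow the boundary of the sector $0<\arg z<\pi/d$.

The interval $(0,1)$ maps onto the positive real $w$-axis. Along $z=se^{i\pi/d}$, the point $w$ moves in a straight line from $0$ to $w_0$. It then turns left through a right angle and travels a further distance $b$ to the image of $z=\infty$. The half-line $z>1$ maps to a horizontal half-line. Its height is $\pi/d$, because $w\simeq-\frac1d\log(1-z)$ near the horizon. This gives the relation between $a$ and $b$.

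The image curve is simple, so $w$ maps the sector conformally onto the region it bounds. Cutting this region along the vertical line through $w_0$ gives two right triangles and a half-strip of width $\pi/d$. Reflection in the real axis and the rotation $z\to e^{2\pi i/d}z$ assemble $2d$ copies of these into the stated pieces. ∎

Any ray that enters a cylinder transversally runs into its horizon. So goodness of a ray can be read off from a regular polygon. Side $0$ of $\Pi$ is vertical, and leads to the physical horizon.

The number of vertices in the open first quadrant is $J=\lceil(d-2)/4\rceil$. If $d\equiv2\pmod4$, the next vertex $w_J=ia$ lies directly above the AdS boundary. We call $j\ge0$ *active* if $\theta_j\le\pi/2$.

### 4.2 Wronskians as Borel sums

Let $\chi_j$ be the Frobenius solution at horizon $j$ normalized by $\chi_j\simeq e^{-\kappa w}$ in cylinder $j$. For real $\omega$, its conjugate $\bar\chi_j(w)=\overline{\chi_j(\bar w)}$ behaves as $e^{\kappa w}$ in cylinder $-j$. We continue these solutions into the right half of $\Pi$, passing above $w=0$ for $\chi_j$ and below it for $\bar\chi_j$. Define
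$$
n_j=\langle\chi_j,\bar\chi_j\rangle,\qquad m_j=\langle\chi_j,\bar\chi_{j+1}\rangle,\qquad \tau_j=\langle\chi_j,\chi_{j+1}\rangle,\qquad A_j=A[\chi_j].
$$
The $n_j$ are real, and $n_0=1$. Since the space of solutions is two-dimensional,
$$
n_{j+1}\,\chi_j=m_j\,\chi_{j+1}-\tau_j\,\bar\chi_{j+1},\qquad |m_j|^2=n_jn_{j+1}+|\tau_j|^2 . \tag{4.2}
$$
A hat will denote the asymptotic series of each quantity at large real $\omega$. We also set
$$
y=e^{-\beta\omega}.
$$

**Proposition 1.** *For sufficiently large real $\omega$ the following hold.*

1. *$n_j=\mathcal S_\pm\hat n_j$ for $0\le j\le J$.*
2. *$m_j=\mathcal S_+\hat m_j$ for active $j$.*
3. *$\tau_j=\mathcal S_\pm\hat\tau_j$ for active $j\ge1$, and $\tau_0=\mathcal S_+\hat\tau_0$.*
4. *If $d\not\equiv2\pmod4$, then $A_J=\mathcal S_\pm\hat A_J$. Otherwise $A_J=\mathcal S_+\hat A_J$ and $A_{J+1}=\mathcal S_-\hat A_{J+1}$.*
5. *$\mathcal S_\pm|\hat\tau_0|^2$ equals $|\tau_0|^2-y|m_0|^2$ in regime (L), and $(1-y)|\tau_0|^2$ in regime (F).*

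*Moreover $n_j\to1$, $m_j\to1$ and $\tau_j\simeq2i\cos(\pi\ell)\,e^{2i\omega w_j}$, where $\ell=1/3$ in (L) and $\ell=0$ in (F).*

*Proof.* (1) For $j\ge1$, take a vertical line with $\max(0,{\rm Re}\,w_j)<{\rm Re}\,w<{\rm Re}\,w_{j-1}$. It crosses $\Pi$ from side $-j$ to side $j$. It is good in both directions and stays so when tilted slightly either way.

(2) Tilt the vertical chord from $\bar w_j$ to $w_j$ slightly clockwise about its midpoint. The resulting line crosses $\Pi$ from side $-j-1$ to side $j$. If $\theta_j=\pi/2$, also shift it slightly to the right so that it misses $w=0$.

(3) Put $u=w-w_j$, with $\arg u$ continued through the corner of $\Pi$. Cylinders $j$ and $j+1$ occupy the angles
$$
\Big|\arg u-\frac{2\pi j}d\Big|<\frac\pi2,\qquad \Big|\arg u+2\pi-\frac{2\pi(j+1)}d\Big|<\frac\pi2 .
$$
For active $j\ge1$ these ranges contain the rays $\arg u=\frac\pi2-\vartheta$ and $\arg u=-\frac{3\pi}2-\vartheta$ for all small $\vartheta$. For $j=0$ they contain them for small $\vartheta>0$. Apply Lemma 1(b).

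(4) The upward vertical ray from $w=0$ leaves $\Pi$ through the interior of side $J$, unless $d\equiv2\pmod 4$. In that case it hits $w_J$. Its clockwise and anticlockwise tilts then leave through sides $J$ and $J+1$ respectively. Apply Lemma 1(a).

(5) Unwrap cylinder $0$ to the half-plane $H=\{{\rm Re}\,w>{\rm Re}\,w_0\}$, where $V$ has period $i\beta/2$. In $H$ we have
$$
\chi_1=\bar m_0\chi_0+\tau_0\bar\chi_0,\qquad \chi_0(w+\tfrac{i\beta}2)=\sqrt y\,\chi_0(w),\qquad \bar\chi_0(w+\tfrac{i\beta}2)=\frac{\bar\chi_0(w)}{\sqrt y}.
$$
It follows that
$$
\sqrt y\,\big\langle\bar\chi_1(\cdot-\tfrac{i\beta}2),\chi_1\big\rangle=|\tau_0|^2-y|m_0|^2,\qquad \sqrt y\,\big\langle\bar\chi_1,\bar\chi_1(\cdot+\tfrac{i\beta}2)\big\rangle=(1-y)\,m_0\bar\tau_0 . \tag{4.3}
$$

In regime (L), side $0$ of $\Pi'$ is the vertical segment from $w_0$ to $\bar w_0+i\beta/2$. A vertical line just inside $\Pi'$ along this side exits into cylinders $1$ and $-1$. It is good in both directions and stays so when tilted.

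Turning points are regular points of (2.1), so continuing around one changes $\chi$ only by a constant. Up to factors of the form $Ce^{i\omega T}$, the recessive solutions on this line are therefore $\chi_1(w)$ and $\bar\chi_1(w-i\beta/2)$, continued from $H$. Hence the first expression in (4.3) is the $\mathcal S_\pm$ sum of its asymptotic series. That series is $|\hat\tau_0|^2$, because $y/|\tau_0|^2\simeq e^{-4\omega b\cos(\pi/d)}$ is exponentially small.

In regime (F) we have $\bar w_0=w_0-i\beta/2$. Consider the two downward $(+\varepsilon)$-rays from $\bar w_0$, one on each side of $H$. Their arguments differ by $2\pi$.

- The ray reached through the corner of $\Pi$ lies in cylinder $-1$. Its recessive solution is $\bar\chi_1(w)$.
- The other ray crosses the translate $\Pi-i\beta/2$ and leaves through its side $-1$. Its recessive solution is $\bar\chi_1(w+i\beta/2)$.

By Lemma 1(b) with $\kappa\to-\kappa$, the second expression in (4.3) is an $\mathcal S_+$ sum. Dividing by $m_0$ and multiplying by $\tau_0$ gives $\mathcal S_+|\hat\tau_0|^2=(1-y)|\tau_0|^2$. Conjugation gives the same value for $\mathcal S_-$. ∎

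The $\tau_j$ are exponentially small, so (4.2) implies the formal identities
$$
|\hat m_j|^2=\hat n_j\hat n_{j+1},\qquad \hat A_j=\frac{\hat m_j}{\hat n_{j+1}}\hat A_{j+1},\qquad \frac{|\hat A_j|^2}{\hat n_j}=|\hat A_0|^2\qquad(0\le j<J). \tag{4.4}
$$
The last identity also holds for $j=J$.

### 4.3 The Voros symbols

For active $j$ we define the Voros symbol between the AdS boundary and the vertex $w_j$ by
$$
X_j=-\frac{\hat\tau_j\,|\hat A_0|^2}{\hat A_j\hat A_{j+1}} . \tag{4.5}
$$

**Proposition 2.** *Let $\lambda=1$ in regime (L) and $\lambda=d/(d-1)$ in regime (F). Then*
$$
X_j=2\cos(\pi\ell)\,e^{-i\pi\nu}\exp\Big[-2\,{\rm f.p.}\!\int_0^{w_j}\!p_{\rm odd}\,dw-2c_{\rm odd}(\kappa)+c_j^{\rm sing}(\kappa)+\frac{2i\lambda}\pi\,\mathcal O(\omega)\log\omega\Big]. \tag{4.6}
$$
*In regime (L), $c_j^{\rm sing}=0$. In regime (F) it is a power series in $\kappa^{-1/(d-1)}$ without constant term, determined by $j$ and the germ of $V$ at the curvature singularity.*

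*Proof.* Insert (3.3) and (3.4) into (4.5). The constant prefactor follows from $|A^{\rm vac}_\nu|^2/(A^{\rm vac}_\nu)^2=ie^{-i\pi\nu}$.

The integrals to horizons $j$ and $j+1$ cancel, leaving $-2\,{\rm f.p.}\int_0^{w_j}p$. The even boundary terms cancel against $|\hat A_0|^2$, as in (3.5). The remaining logarithm is $-2(\mu-\mu^{\rm v})\log\omega$, where $\mu^{\rm v}$ is the residue series at the vertex. All other terms are local to the vertex, and we collect them in $c_j^{\rm sing}$.

At a simple turning point $p_{\rm odd}\,dw$ has no residue. Voros's connection formula [18,19] states that WKB solutions normalized there have exactly the Airy Stokes multiplier. Thus $\mu^{\rm v}=c_j^{\rm sing}=0$ in regime (L).

In regime (F), $p_n\,dw=p_n\,dz/f$ is a rational differential. It is regular at the horizons, since $p_n$ vanishes there by (3.1). Its residues at $z=0$ and $z=\infty$ therefore cancel. As $u\propto z^{1-d}$ near infinity, this reads $\mu+(d-1)\mu^{\rm v}=0$.

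In both regimes $\mu-\mu^{\rm v}=\lambda\mu$, and (3.6) completes the proof. ∎

The leading exponential in (4.6) is $e^{2i\omega w_j}$. For even $d$ in regime (L), $X_j$ is $e^{-i\pi\nu}$ times an ordinary Voros symbol.

## 5 The non-perturbative spectral function

### 5.1 The exact factorization

**Theorem 1.** *Let $d\ge3$ and $\nu\ge0$, in either regime. The OPE series $\hat\rho$ and the symbols $X_j$ with $j$ active are Borel summable in the directions $\pm\varepsilon$. Put*
$$
\rho_{\rm OPE}=\mathcal S_{\rm med}\hat\rho,\qquad \mathcal X_j=\mathcal S_{\rm med}X_j .
$$
*With $\delta=1$ in regime (L) and $\delta=0$ in regime (F), define*
$$
x_0=\mathcal X_0\sqrt{\frac{1+\delta\,y\,|\mathcal X_0|^{-2}}{1-y}},\qquad x_j=\mathcal X_j\quad(1\le j<J),\qquad \gamma=\begin{cases}\sqrt{1+\mathcal X_J}&d\equiv2\ ({\rm mod}\ 4),\\ 1&\text{otherwise,}\end{cases}
$$
*and*
$$
K(x)=\begin{pmatrix}\sqrt{1+|x|^2}&x\\ \bar x&\sqrt{1+|x|^2}\end{pmatrix}.
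$$
*Then, for all sufficiently large real $\omega$,*
$$
\boxed{\ \rho=\rho_{\rm OPE}\,\rho_{\rm np},\qquad \rho_{\rm np}=\left|\,(1,0)\,K(x_0)K(x_1)\cdots K(x_{J-1})\begin{pmatrix}\gamma\\ \bar\gamma\end{pmatrix}\right|^{-2}\ } \tag{5.1}
$$

*Proof.* **Step 1: the boundary.** We claim that $\hat A_J$ is summable in both directions and that
$$
A_J=\gamma\,\mathcal A,\qquad \mathcal A:=\mathcal S_{\rm med}\hat A_J . \tag{5.2}
$$
For $d\not\equiv2\pmod4$ this is Proposition 1(4).

Let $d\equiv2\pmod4$. Applying $A$ to the identity $\bar m_J\chi_J=n_J\chi_{J+1}-\tau_J\bar\chi_J$ gives
$$
A_J=\frac{n_JA_{J+1}}{\bar m_J}\,(1+x),\qquad x=-\frac{\tau_J\bar A_J}{n_JA_{J+1}} .
$$
By Proposition 1, each factor of $n_JA_{J+1}/\bar m_J$ is an $\mathcal S_-$ sum. Since $x$ is exponentially small, this product equals $\mathcal S_-\hat A_J$.

As $d$ is even, the map $\chi(w)\mapsto\overline{\chi(-\bar w)}$ preserves (2.2). It sends $\chi_J$ to $\chi_{J+1}$ and multiplies $\varphi$ by a constant. Hence $\bar A_J/A_{J+1}$ is independent of $\omega$, and its large-$\omega$ limit is $ie^{-i\pi\nu}$.

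Thus $x=-ie^{-i\pi\nu}\tau_J/n_J$, which is both the $\mathcal S_+$ and the $\mathcal S_-$ sum of its series. By (4.4) and (4.5) that series is $X_J$. So $x=\mathcal X_J$ and $\mathcal S_+\hat A_J=(1+\mathcal X_J)\,\mathcal S_-\hat A_J$, which is (5.2).

Equations (2.4) and (4.4) now show that $\hat\rho$ is summable in both directions, with
$$
\rho_{\rm OPE}=\frac{\mathcal N\,\omega\,n_J}{|\mathcal A|^2}. \tag{5.3}
$$

**Step 2: the transport.** For large $\omega$ all $n_j$ are positive. Define phases and solutions of unit flux by
$$
\phi_J=\arg\mathcal A,\qquad \phi_j=\phi_{j+1}+\arg m_j,\qquad e_j=\frac{e^{-i\phi_j}\chi_j}{\sqrt{n_j}} .
$$
Then (4.2) becomes
$$
\begin{pmatrix}e_j\\ \bar e_j\end{pmatrix}=K(x_j')\begin{pmatrix}e_{j+1}\\ \bar e_{j+1}\end{pmatrix},\qquad x_j'=-\frac{e^{-i(\phi_j+\phi_{j+1})}\,\tau_j}{\sqrt{n_jn_{j+1}}} . \tag{5.4}
$$
Apply the real linear functional $A$ to the product of these relations. We have $|A[e_0]|=|A_0|$, and $A[e_J]=\gamma|\mathcal A|/\sqrt{n_J}$ by (5.2). Together with (2.4) and (5.3), this gives (5.1) with $x_j'$ in place of $x_j$.

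**Step 3: the amplitudes.** It remains to show that $x_j'=x_j$. By Proposition 1(1,2), (4.4) and (3.2),
$$
\mathcal S_{\rm med}\hat m_j=\sqrt{n_jn_{j+1}}\;e^{i\arg m_j},\qquad\text{so}\qquad \mathcal S_{\rm med}\hat A_j=|\mathcal A|\sqrt{n_j/n_J}\;e^{i\phi_j}.
$$
Each $\hat\tau_j$ is summable in both directions, by Proposition 1(3,5) and (3.2). Therefore so is $X_j$, and (4.5) gives
$$
\mathcal X_j=-\frac{e^{-i(\phi_j+\phi_{j+1})}\,\mathcal S_{\rm med}\hat\tau_j}{\sqrt{n_jn_{j+1}}} .
$$
For $j\ge1$ we have $\mathcal S_{\rm med}\hat\tau_j=\tau_j$, so $x_j'=\mathcal X_j$.

For $j=0$, (3.2) shows that $\mathcal X_0$ has the same phase as $x_0'$, and that $|\mathcal X_0|^2=\mathcal S_\pm|\hat\tau_0|^2/n_1$. Using Proposition 1(5) and $|m_0|^2/n_1=1+|x_0'|^2$, we obtain
$$
|\mathcal X_0|^2=(1-y)\,|x_0'|^2-\delta\,y .
$$
Solving for $|x_0'|$ gives $x_0'=x_0$. ∎

### 5.2 The transseries

Put $r_j=x_j/\sqrt{1+|x_j|^2}$. Multiplying out the matrices in (5.1) gives
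$$
\rho_{\rm np}=\prod_{j=0}^{J-1}\big(1-|r_j|^2\big)\;\Bigg|\sum_{n=0}^J\gamma_n\sum_{0\le j_1<\dots<j_n<J}r_{j_1}\bar r_{j_2}r_{j_3}\cdots\Bigg|^{-2}. \tag{5.5}
$$
Here $\gamma_n=\gamma$ for even $n$ and $\gamma_n=\bar\gamma$ for odd $n$.

The right side is a convergent power series in the exponentially small quantities $\mathcal X_j$, $\bar{\mathcal X}_j$, $y$ and $\delta y|\mathcal X_0|^{-2}$. Substituting (4.6) produces the full transseries. Its terms linear in the Voros symbols are
$$
-2\,{\rm Re}\sum_{j<J}\mathcal X_j,\qquad\text{together with }\ -{\rm Re}\,\mathcal X_J\ \text{ if }d\equiv2\pmod 4 .
$$
A vertex directly above the AdS boundary thus contributes with half weight. A similar halving was found for R-charged branes in [20].

**Low dimensions:** For $d=3,4,5$ there is one barrier and $\gamma=1$. Writing $\mathcal X=\mathcal X_0$, we get
$$
\rho_{\rm np}^{\rm(L)}=\frac{1-y}{1+y+2|\mathcal X|^2+2\sqrt{(1+|\mathcal X|^2)(1+y|\mathcal X|^{-2})}\;{\rm Re}\,\mathcal X}, \tag{5.6}
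$$
$$
\rho_{\rm np}^{\rm(F)}=\frac{1-y}{1-y+2|\mathcal X|^2+2\sqrt{1-y+|\mathcal X|^2}\;{\rm Re}\,\mathcal X}. \tag{5.7}
$$

**Comparison with known results:** Take $d=4$ and integer $\nu$, so that the OPE terminates. In the notation of [7],
$$
\mathfrak w=\frac{\beta\omega}{2\pi},\qquad \pi-v=2\sqrt2\,a,\qquad \mathcal X=e^{-i\pi\nu}e^{(i-1)\pi\mathfrak w}\,\hat{\mathcal X}_{A,0}.
$$
Then (5.6) equals $\sinh\pi\mathfrak w/(\cosh\pi\mathfrak w+(-1)^\nu\cos2\pi\sigma)$, with $\cos2\pi\sigma$ given by the median-summed formula of that paper.

At $d=4$ and fixed $k$, (5.7) begins as $1-4\,{\rm Re}\,e^{-i\pi\nu}e^{(i-1)\beta\omega/2}$. This is the reflection term found in [5].

### 5.3 Odd dimensions

For odd $d$, Appendix B evaluates the first residue and finds
$$
\mathcal O(\omega)=\frac\pi2\,\frac{(d-2)!!}{(d+1)!!}\,\frac{d-1+\zeta^2}{(1-\zeta^2)^{1+d/2}}\;\frac{\Gamma(\nu+\frac d2+1)}{\Gamma(\nu-\frac d2)}\;\frac1{\omega^{d}}+O(\omega^{-d-2}). \tag{5.8}
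$$
This agrees with the single stress-tensor exchange computed from the spectral block and OPE coefficient in [7], which checks (3.6) independently.

The coefficient in (5.8) vanishes only for $\nu=\frac12,\frac32,\dots,\frac d2$. For every other operator dimension the leading non-perturbative sector contains a logarithm. In AdS$_4$, for example,
$$
\log X_0\ \supset\ \frac{i\lambda}8\Big(\nu^2-\frac14\Big)\Big(\nu^2-\frac94\Big)\frac{2+\zeta^2}{(1-\zeta^2)^{5/2}}\;\frac{\log\omega}{\omega^3}. \tag{5.9}
$$

The logarithms cancel in the perturbative retarded correlator. For $2\nu\notin\mathbb Z$, $G_R$ is proportional to the ratio of the Wronskians of $\chi_0$ with the Frobenius solutions of exponents $\frac12\mp\nu$. In the ratio of the two series (3.3), the residue terms and the integrals cancel.

By Lemma 2, every ray from $w=0$ with $|\arg w|<\pi/d$ is good and ends at the physical horizon. So Lemma 1(a) shows that $G_R$ is the Borel sum of its OPE in each direction $|\vartheta-\frac\pi2|<\frac\pi d$. This proves the planar reconstruction statement of [10] and extends it to odd $d$.

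## 6 Singularities at complex times

Following [6,7], consider the two-sided correlator
$$
C(t)=\int_0^\infty d\omega\,\cos(\omega t)\,\frac{\rho}{\sinh(\beta\omega/2)},
$$
at fixed $\zeta$ or at fixed $k$. It is even in $t$ and analytic for $|{\rm Im}\,t|<\beta/2$. Put $T_j=2w_j$.

**Corollary 1.** *The function $C(t)$ continues analytically to the upper half-plane with vertical cuts running upward from the points*
$$
t=\frac{i\beta}2+\sum_{j\ {\rm active}}\big(N_jT_j-N_j'\bar T_j\big)+iM\beta+4iM'b\cos\frac\pi d,\qquad N_j,N_j',M,M'\in\mathbb Z_{\ge0}. \tag{6.1}
$$
*The point $t_*=\frac{i\beta}2+T_0$ is singular. As it is approached from below,*
$$
C(t)\simeq-2\cos(\pi\ell)\,e^{-i\pi\nu}\,(1-\zeta^2)^\nu\,\frac{\Gamma(2\nu+1)}{\big(i(t-t_*)\big)^{2\nu+1}} . \tag{6.2}
$$
*For $d\ge7$ the same formula holds at $t_*=\frac{i\beta}2+T_1$.*

*Proof.* Only the $e^{-i\omega t}$ half of the cosine and the range of large $\omega$ can produce singularities in the upper half-plane.

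Expand (5.5) and the thermal factor in the exponentially small quantities. For any $N$, all but finitely many terms sum to $O(e^{-N\omega})$, and so contribute a function analytic for ${\rm Im}\,t<N$.

Each remaining term is $e^{i\omega t'}g(\omega)$, with $t'$ in the set (6.1) and $g$ a power of $\omega$ times a product of median sums. For any $\eta>0$, $g$ is holomorphic and polynomially bounded at large $|\omega|$ in the sector $|\arg\omega|\le\frac\pi2-\eta$. Rotating the $\omega$ contour therefore continues this term to the plane cut vertically upward from $t'$.

The term $-\mathcal X_0$ is the only one whose cut contains $\frac{i\beta}2+T_0$. Indeed, every other term with positive real action has larger imaginary action. Its Fourier transform gives (6.2).

Now let $d\ge7$. Apart from $\mathcal X_1$ and $\bar{\mathcal X}_1$, any term with imaginary action at most ${\rm Im}\,T_1$ has real action in $\mathbb Z\,{\rm Re}\,T_0$. Since $0<{\rm Re}\,T_1<{\rm Re}\,T_0$, only the term $-\mathcal X_1$ has a cut containing $\frac{i\beta}2+T_1$. The same computation applies. ∎

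For odd $d$, the term (1.2) adds a further logarithm to (6.2) at relative order $(t-t_*)^d$.

At fixed $k$ we have $T_0=\frac\beta2(\cot\frac\pi d+i)$, the bouncing time of [2]. The lattice obtained in [6] from quasinormal mode asymptotics has real parts in $\mathbb Z\,{\rm Re}\,T_0$. On the sheet defined by vertical cuts, the singularity at $\frac{i\beta}2+T_1$ for $d\ge7$ lies off that lattice.

## 7 Discussion

The scalar spectral function of the planar black hole has an exact transseries representation in every dimension. Its structure follows from one regular polygon. Each vertex in the first quadrant contributes a barrier matrix, and the horizon modifies only the barrier nearest to it. The curvature singularity acts directly as a reflector at fixed $k$, where it produces the factor $2$ and the fractional powers in (4.6). We close with three questions that our argument does not settle.

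**Spacelike momentum:** For $\zeta>1$ a turning point lies between the boundary and the horizon, and the decomposition in Lemma 2 changes. Lemma 1 still applies at the singular points, but the transport has to be redone.

**Uniformity in the momentum:** Our statements hold at fixed $\zeta$ or fixed $k$, above a threshold frequency that we have not estimated. The intermediate scaling $k\sim\omega^{(d-2)/(2d-2)}$ is analyzed in [8,9]. The recursion (5.4) is algebraic and does not depend on the scaling, so it may be a starting point for uniform error bounds.

**Other backgrounds:** Lemma 1 is local, so it also covers the AdS boundary of charged and spherical black holes in odd $d$. A closed formula for those backgrounds would need a replacement for Lemma 2, whose proof uses the $\mathbb Z_d$ symmetry of the planar geometry.

## Appendix A: Proof of Lemma 1

We give the argument for (a) and then state the changes for (b). Let $L(\kappa)=\log\big(W[\chi,\varphi]/A^{\rm vac}_\ell\big)$.

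**Leading order:** Put $x=\kappa u$. The rescaled potential $\kappa^{-2}V(x/\kappa)$ tends to $(\ell^2-\frac14)/x^2$ locally uniformly. It is bounded by $C/|x|^2$ near $u=0$ and along the ray.

Let $\kappa\to\infty$ with $|\arg x|\le\frac\pi2-\eta$ on the ray. Dominated convergence in the Volterra equation for $\chi$, and the Frobenius recursion for $\varphi$, give
$$
\chi\to\sqrt{2x/\pi}\,K_\ell(x),\qquad \kappa^{\frac12+\ell}\varphi\to2^\ell\,\Gamma(1+\ell)\sqrt x\,I_\ell(x), \tag{A.1}
$$
locally uniformly in $x\neq0$. Hence $L\to0$. The ray can be rotated slightly without changing $\chi$. So $L$ is holomorphic and bounded, for large $|\kappa|$, in a sector of opening greater than $\pi$.

**A local comparison function:** Fix a small circle $|u|=u_0$ on the $q$-fold cover of the punctured disc. On an annulus around it, (3.1) gives the usual bound $|p_n|\le C^{n+1}n!$. The $R_n$ and $\mu_n$ obey bounds of the same kind.

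Let a superscript $\rm t$ denote the truncated Borel sum. It is obtained by writing the Borel transform with respect to $\kappa$ and stopping the Laplace integral at $\eta u$, for a small fixed $\eta>0$. We work in the region $|\arg\kappa u|<\pi/4$, and write $\doteq$ for equality up to $O(e^{-c|\kappa|})$ with some $c>0$. Then
$$
E:=(p^{\rm t})^2-\partial_up^{\rm t}-\kappa^2-V\doteq0,\qquad p^{\rm t}\doteq\kappa+\partial_uR^{\rm t}+\frac{\mu^{\rm t}}u,
$$
where $R=\sum_nR_n\kappa^{-n}$.

Let $Y_u$ and $Z_u$ be the exact solutions with Cauchy data $(1,-p^{\rm t})$ and $(0,1)$ at the point $u$. Differentiating the Cauchy data with respect to $u$ gives
$$
\partial_uY_u=p^{\rm t}\,Y_u+E\,Z_u . \tag{A.2}
$$
Apply the Volterra argument inward from the circle. For $x$ in compact sets it shows that $e^{-\kappa u}Y_u\to\sqrt{2x/\pi}\,K_\ell(x)$ and that $e^{-\kappa u}Z_u$ stays bounded. Therefore
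$$
\Omega:=\frac{W[Y_u,\varphi]}{A_\ell^{\rm vac}}=e^{\kappa u}\big(1+o(1)\big),\qquad \partial_u\log\Omega\doteq p^{\rm t}.
$$
It follows that
$$
\Lambda(u,\kappa):=\log\Omega-\kappa u-R^{\rm t}-\mu^{\rm t}\log(\kappa u) \tag{A.3}
$$
tends to zero and satisfies $\partial_u\Lambda\doteq0$. It is also invariant under $(u,\kappa)\to(e^{2\pi iq}u,\,e^{-2\pi iq}\kappa)$, because the phases acquired by $\varphi$ and $A_\ell^{\rm vac}$ cancel.

**Gevrey bounds:** Choose finitely many closely spaced points $u_i$ around the $q$-fold circle. The functions $\Lambda(u_i,\cdot)$ are bounded and holomorphic on sectors that cover a neighbourhood of infinity in the $\kappa^{1/q}$-plane. Their differences on overlaps are $O(e^{-c|\kappa|})$.

The Ramis–Sibuya theorem [21] states that such functions share one Gevrey asymptotic series,
$$
c(\kappa)=\sum_{n\ge1}c_n\kappa^{-n/q},\qquad |c_n|\le C^{n+1}\,\Gamma(1+n/q).
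$$
Hence $\Lambda\doteq c^{\rm t}$. The function $\Lambda$ was built from the germ of $V$ alone. It is real for real $u,\kappa$ when $h$ is real, and it shares every rotation symmetry of the germ. This proves the stated properties of $c$. Those of $\mu$ follow from (3.1).

**Matching to the ray:** Let $u$ be the point where the ray meets the circle. Summability at regular points gives
$$
-\frac{\chi'(u)}{\chi(u)}\doteq p^{\rm t},\qquad \log\chi(u)+\kappa u\doteq\Big(\int_u^\infty(p-\kappa)\Big)^{\rm t}.
$$
By the first relation, $\chi/\chi(u)$ differs from $Y_u$ by an exponentially small multiple of $Z_u$. So $L\doteq\log\chi(u)+\log\Omega$, and (A.3) yields
$$
L\doteq c^{\rm t}+\mu^{\rm t}\log\kappa+\Big({\rm f.p.}\!\int_0^\infty(p-\kappa)\Big)^{\rm t}. \tag{A.4}
$$

**Summability:** The Gevrey bounds imply that the Borel transform of the exponent in (3.3) converges near the origin. Since $L$ is bounded in a sector of opening greater than $\pi$, $L/\kappa^2$ is the Laplace transform of a function $B$. This function is holomorphic and of exponential growth in a sector around the direction of summation.

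A continuous function of exponential growth whose Laplace transform is $O(e^{-c\kappa})$ as $\kappa\to+\infty$ vanishes on $[0,c]$. By (A.4), $B$ therefore agrees near the origin with the double primitive of the Borel transform. So $B''$ is the required analytic continuation, and its Laplace transform is $L$. This proves (a).

**Part (b):** The continuation formula
$$
K_\ell(xe^{-2\pi i})=e^{2\pi i\ell}K_\ell(x)+2\pi i\cos(\pi\ell)\,I_\ell(x)
$$
and the first limit in (A.1) give $\langle\tilde\chi,\chi\rangle\to2i\cos\pi\ell$. Now take
$$
\Omega=\frac{\langle Y_{ue^{2\pi i}},Y_u\rangle}{2i\cos\pi\ell}=e^{2\kappa u}\big(1+o(1)\big).
$$
By (A.2), $\partial_u\log\Omega\doteq p^{\rm t}(u)+p^{\rm t}(ue^{2\pi i})$. Define $\Lambda$ by subtracting the terms in (A.3) once for each of the two points. The remaining steps are unchanged. ∎

## Appendix B: The boundary residue

Set $k_0=0$ first. In the variables $\xi=\log z$ and $\sigma=\log w$, the Liouville transformation reads
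$$
w^2V+\tfrac14=\Big(\frac{d\xi}{d\sigma}\Big)^2\Big(z^2U+\tfrac14\Big)-\tfrac12\{\xi,\sigma\},
$$
where the braces denote the Schwarzian derivative. Near the boundary,
$$
z^2U+\tfrac14=\nu^2+\Big(\nu^2-\frac{d^2}4\Big)z^d+\dots,\qquad w=\sqrt{1-\zeta^2}\,z\Big(1+\frac{2-\zeta^2}{2(1-\zeta^2)}\,\frac{z^d}{d+1}+\dots\Big).
$$
Substituting gives
$$
V=\frac{\nu^2-\frac14}{w^2}+V_d\,w^{d-2}+\dots,\qquad V_d=-\frac{(\nu^2-\frac{d^2}4)(d-1+\zeta^2)}{(d+1)(1-\zeta^2)^{1+d/2}} . \tag{B.1}
$$

Assign weight $r$ to the coefficient of $w^{r-2}$ in $V$. By (3.1), $\mu_n$ is homogeneous of weight $n$. For odd $d$ the lowest odd weight present is $d$, also when $k_0\ne0$. So the first residue that can be non-zero is $\mu_d$. It is linear in $V_d$ and independent of $k_0$.

Varying the Riccati equation gives
$$
\delta p=\frac{\delta V}{2p_{\rm odd}}+\Big(\frac{\delta p}{2p_{\rm odd}}\Big)' .
$$
For the Bessel potential, $1/(2p_{\rm odd})$ is the asymptotic series
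$$
w\,I_\nu(\kappa w)K_\nu(\kappa w)\sim\frac1{2\kappa}\sum_{r\ge0}(-1)^r\frac{(2r-1)!!}{(2r)!!}\,\frac{\prod_{i=1}^r\big(\nu^2-(i-\frac12)^2\big)}{(\kappa w)^{2r}} .
$$
With $\delta V=V_d\,w^{d-2}$, the residue comes from the term $2r=d-1$:
$$
\mu_d=\frac{(-1)^{(d-1)/2}}2\,\frac{(d-2)!!}{(d-1)!!}\;V_d\prod_{i=1}^{(d-1)/2}\Big(\nu^2-\big(i-\tfrac12\big)^2\Big).
$$
Inserting this and (B.1) into (3.6) gives (5.8).
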